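\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[An elementary count of integers $n$ coprime to $\lfloor\alpha n^2\rfloor$]
{An elementary count of the integers $n$\\ relatively prime to $\lfloor\alpha n^2\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal S_{\alpha,2}(x)$ count the positive integers $n\le x$ with $\gcd(n,\lfloor\alpha n^2\rfloor)=1$. Chatterjee recently proved that $\mathcal S_{\alpha,2}(x)=x/\zeta(2)+O_A(x/(\log q(x))^A)$ for every irrational $\alpha$, where $q(x)$ is the last convergent denominator of $\alpha$ up to $x$. We give a short elementary proof, which improves the error term to $O(x/q(x)^{1/24})$. The idea is to group the integers $n$ by the value of $\lfloor\alpha n^2\rfloor/n^2$. The large groups contain few integers in total, by the equidistribution of $\alpha n^2$ modulo $1$. In the remaining groups large common divisors are rare, by the spacing of fractions. No estimate for sums of the M\"obius function is needed.
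\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1953 Watson~\cite{Watson} answered a question of Roth by showing that, for irrational $\alpha$, the integers $n$ coprime to $\lfloor\alpha n\rfloor$ have density $6/\pi^2$. Estermann~\cite{Estermann} gave a second proof in the same year. In terms of the counting function
\[
    \mathcal S_{\alpha,k}(x):=\#\{1\le n\le x:\gcd(n,\lfloor\alpha n^k\rfloor)=1\},
\]
their result says that $\mathcal S_{\alpha,1}(x)\sim x/\zeta(2)$.

Bergelson and Richter~\cite{BR} found the same density with $\alpha n$ replaced by $f(n)$, for many functions $f$ in a Hardy field. Their growth conditions exclude polynomials, and their Question~4 proposes a weaker condition that would admit $\alpha n^k$. Tuples such as $(n,\lfloor\alpha_1n\rfloor,\dots,\lfloor\alpha_kn^k\rfloor)$ were treated by Banks and Shparlinski~\cite{BS} under Diophantine hypotheses, and by Champagne~\cite{Champagne} for all irrational $\alpha_j$. Champagne relies on the linear entry to control large common divisors, and he left open the case of a single monomial of degree $k\ge2$ \cite[Question~2]{Champagne}.

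Chatterjee~\cite[Theorem~1.1]{Chatterjee} settled the case $k=2$ by proving \eqref{eq:log} below. That proof decomposes the solutions $d$ of $\{\beta d\}<1/d$ into pieces of arithmetic progressions, through a long case analysis, and then applies Zhan's theorem~\cite{Zhan} on exponential sums with the M\"obius function in short intervals. We replace both steps by a counting argument, which also gives a stronger estimate.

\begin{theorem}\label{thm:main}
Let $\alpha$ be real, and let $a,q$ be integers such that
\begin{equation}\label{eq:hyp}
    q\ge2,\qquad \gcd(a,q)=1,\qquad \Bigl|\alpha-\frac aq\Bigr|\le\frac1{q^2}.
\end{equation}
Then for all real $x\ge q$ we have, with an absolute implied constant,
\begin{equation}\label{eq:power}
    \mathcal S_{\alpha,2}(x)=\frac{x}{\zeta(2)}+O\bigl(xq^{-1/24}\bigr).
\end{equation}
In particular, suppose that $\alpha$ is irrational, and let $q(x)$ be the largest of its continued-fraction denominators in $[1,x]$. There is an $x_0(\alpha)$ such that, for all $A>0$ and $x\ge x_0(\alpha)$,
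\begin{equation}\label{eq:log}
    \mathcal S_{\alpha,2}(x)=\frac{x}{\zeta(2)}+O_A\Bigl(\frac{x}{(\log q(x))^A}\Bigr),
\end{equation}
and $\mathcal S_{\alpha,2}(x)\sim x/\zeta(2)$ as $x\to\infty$.
\end{theorem}

\medskip\noindent\textbf{Overview of the proof.}
We sieve by the common divisors $d$ of $n$ and $\lfloor\alpha n^2\rfloor$. The small $d$ give the main term, by the equidistribution of $\alpha dm^2$ modulo $1$ (Section~\ref{sec:small}). For the large $d$ we use the fibres of the map $n\mapsto\lfloor\alpha n^2\rfloor/n^2$. Each fibre has the form $\{\ell,2\ell,\dots,J\ell\}$. If $J$ is large, then $\{\alpha n^2\}$ is very small on the first part of the fibre, so equidistribution shows that the long fibres contain few integers (Section~\ref{sec:decomp}). On the other hand, if we fix the cofactor $m=n/d$ and confine $d$ to a dyadic range, then $n$ lies in one of at most four fibres. Hence large $d$ seldom occur outside the long fibres (Section~\ref{sec:large}). This last step is special to $k=2$, and we do not treat higher powers.

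The sieve, the cut at $q^{1/8}$, the device of fixing $m$ for dyadic $d$, and the use of the Erd\H{o}s--Tur\'an and Weyl inequalities for small $d$ all follow~\cite{Chatterjee}. Removing an exceptional set before counting large divisors has a precedent in the linear case: Champagne~\cite[\S4]{Champagne}, following Estermann~\cite{Estermann}, discards the multiples of a Dirichlet denominator and then counts primitive lattice points in a thin parallelogram. The use of the fibres appears to be new. We quote only the Erd\H{o}s--Tur\'an inequality and basic facts about convergents.

\section{Notation and Conventions}\label{sec:notation}

As usual, $\mu$ is the M\"obius function, $e(t)=e^{2\pi it}$, $\{t\}=t-\lfloor t\rfloor$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. The letters $d,h,j,k,\ell,m,n,u$ stand for positive integers, and $\gcd(n,0)=n$. Implied constants are absolute unless a subscript says otherwise.

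From now on $\alpha,a,q$ satisfy \eqref{eq:hyp}, and $x\ge q$. We put
\[
    K:=q^{1/12},\qquad R:=q^{1/8},\qquad
    \mathcal A_d:=\{n\le x: d\mid\gcd(n,\lfloor\alpha n^2\rfloor)\}.
\]

\section{Some Standard Inputs}\label{sec:inputs}

We need one equidistribution estimate, Corollary~\ref{cor:equi}, which comes from two classical inequalities.

\begin{theorem}[Erd\H{o}s--Tur\'an; see {\cite[Ch.~1]{Montgomery}}]\label{thm:ET}
For positive integers $N,H$, real numbers $\xi_1,\dots,\xi_N$ and $0<\delta\le1$,
\[
    \bigl|\#\{m\le N:\{\xi_m\}<\delta\}-\delta N\bigr|
    \ll\frac NH+\sum_{h\le H}\frac1h\Bigl|\sum_{m\le N}e(h\xi_m)\Bigr|.
\]
\end{theorem}

\begin{lemma}[Weyl bound]\label{lem:weyl}
For positive integers $d,h,N$ with $dN\le x$,
\[
    \Bigl|\sum_{m\le N}e(h\alpha dm^2)\Bigr|\ll x\Bigl(\frac{h\log q}{q}\Bigr)^{1/2}.
\]
\end{lemma}

This follows from the usual differencing argument (compare \cite[Ch.~2]{Vaughan}), which is written out in Appendix~\ref{app:weyl}.

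\begin{corollary}\label{cor:equi}
For every positive integer $d$ and all real $0<y\le x/d$ and $0<\delta\le1$,
\[
    \#\{m\le y:\{\alpha dm^2\}<\delta\}=\delta y+O\bigl(xq^{-1/4}\bigr).
\]
\end{corollary}

\begin{proof}
Since $xq^{-1/4}\ge1$, we may assume that $y$ is a positive integer. Take $N=y$ and $H=\lceil q^{1/4}\rceil$ in Theorem~\ref{thm:ET}. By Lemma~\ref{lem:weyl} the error is
\[
    \ll\frac xH+x\Bigl(\frac{H\log q}{q}\Bigr)^{1/2}\ll xq^{-1/4}.\qedhere
\]
\end{proof}

\section{A Decomposition by the Value of \texorpdfstring{$\lfloor\alpha n^2\rfloor/n^2$}{floor(alpha n2)/n2}}\label{sec:decomp}

Put $\rho(n):=\lfloor\alpha n^2\rfloor/n^2$, so that
\begin{equation}\label{eq:rho}
    n^2\bigl(\alpha-\rho(n)\bigr)=\{\alpha n^2\}\in[0,1).
\end{equation}
A \emph{fibre} is a nonempty set of the form $\{n\le x:\rho(n)=r\}$. The fibres partition the positive integers up to $x$. Let $\mathcal E$ be the union of the fibres with more than $K$ elements.

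\begin{lemma}\label{lem:E}
We have $|\mathcal E|\ll xq^{-1/6}$.
\end{lemma}

To prove this we first determine the shape of a fibre.

\begin{lemma}\label{lem:fibre}
Every fibre has the form $\{\ell,2\ell,\dots,J\ell\}$ for some positive integers $\ell$ and $J$.
\end{lemma}

\begin{proof}
Consider the fibre on which $\rho$ takes the rational value $r$. We have $\rho(n)=r$ if and only if
\[
    rn^2\in\mathbb Z\qquad\text{and}\qquad 0\le n^2(\alpha-r)<1.
\]
If $r$ has denominator $\prod p^{\nu_p}$ in lowest terms, the first condition says that $n$ is a multiple of $\ell:=\prod p^{\lceil\nu_p/2\rceil}$. The second condition, like the condition $n\le x$, remains true when $n$ is decreased.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
Let $\{\ell,2\ell,\dots,J\ell\}$ be a fibre with $J>K$. Since $\rho$ is constant on it, \eqref{eq:rho} shows that for every $j\le J/K$ we have
\[
    j\ell\le\frac xK\qquad\text{and}\qquad
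    \{\alpha(j\ell)^2\}=\frac{j^2}{J^2}\,\{\alpha(J\ell)^2\}<\frac1{K^2}.
\]
There are $\lfloor J/K\rfloor\ge J/(2K)$ such $j$. Summing over these fibres, which are disjoint, and using Corollary~\ref{cor:equi} with $d=1$, we get
\[
    |\mathcal E|\le2K\cdot\#\{n\le x/K:\{\alpha n^2\}<K^{-2}\}
    \ll K\bigl(xK^{-3}+xq^{-1/4}\bigr)\ll xq^{-1/6}.\qedhere
\]
\end{proof}

\section{Large Divisor Estimates}\label{sec:large}

The sum $\sum_{d\mid g}\mu(d)$ is $1$ for $g=1$ and $0$ for $g>1$. Taking $g=\gcd(n,\lfloor\alpha n^2\rfloor)$ and summing over $n\le x$ gives
\begin{equation}\label{eq:sieve}
    \mathcal S_{\alpha,2}(x)=\sum_{d\le R}\mu(d)|\mathcal A_d|+\sum_{d>R}\mu(d)|\mathcal A_d|.
\end{equation}
This section deals with the second sum.

\begin{theorem}\label{thm:large}
We have $\sum_{d>R}\mu(d)|\mathcal A_d|\ll xq^{-1/24}$.
\end{theorem}

Outside $\mathcal E$ we can ignore the signs, thanks to the following count.

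\begin{lemma}\label{lem:dyadic}
For every real $D\ge1$ we have $\sum_{D<d\le2D}|\mathcal A_d\setminus\mathcal E|\le4Kx/D$.
\end{lemma}

\begin{proof}
The sum counts the pairs $(d,m)$ with $D<d\le2D$ and $dm\in\mathcal A_d\setminus\mathcal E$. There are at most $x/D$ choices for $m$; fix one. If $n=dm\in\mathcal A_d$, then $\lfloor\alpha n^2\rfloor=bd$ for some $b\in\mathbb Z$, and \eqref{eq:rho} gives
\[
    m^2\rho(n)=\frac bd,\qquad 0\le\alpha m^2-\frac bd<\frac1{d^2}<\frac1{D^2}.
\]
Distinct fractions with denominators at most $2D$ differ by at least $1/(4D^2)$. So $b/d$ takes at most four values as $d$ varies, and the integers $n=dm$ lie in at most four fibres. Each fibre has at most $K$ elements outside $\mathcal E$, which leaves at most $4K$ choices for $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
An integer $n\le x$ with $\gcd(n,\lfloor\alpha n^2\rfloor)=g$ contributes $\sum_{d\mid g,\,d>R}\mu(d)$ to the sum. This is $0$ if $g=1$ and $-\sum_{d\mid g,\,d\le R}\mu(d)$ otherwise, so its absolute value is at most $R$. We use this bound for $n\in\mathcal E$. For the other $n$ we use $|\mu(d)|\le1$ and Lemma~\ref{lem:dyadic} with $D=R,2R,4R,\dots$. Together with Lemma~\ref{lem:E}, this yields
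\[
    \Bigl|\sum_{d>R}\mu(d)|\mathcal A_d|\Bigr|
    \le R|\mathcal E|+\frac{8Kx}{R}
    \ll xq^{1/8-1/6}+xq^{1/12-1/8}\ll xq^{-1/24}.\qedhere
\]
\end{proof}

\section{Small Divisor Estimates}\label{sec:small}

The first sum in \eqref{eq:sieve} supplies the main term.

\begin{lemma}\label{lem:small}
We have $\sum_{d\le R}\mu(d)|\mathcal A_d|=x/\zeta(2)+O(xq^{-1/8})$.
\end{lemma}

\begin{proof}
For $n=dm$, the integer $\lfloor\alpha n^2\rfloor$ is divisible by $d$ exactly when $bd\le\alpha d^2m^2<bd+1$ for some $b\in\mathbb Z$, that is, when $\{\alpha dm^2\}<1/d$. Corollary~\ref{cor:equi} with $y=x/d$ and $\delta=1/d$ therefore gives $|\mathcal A_d|=x/d^2+O(xq^{-1/4})$. As $\sum_{d\le R}\mu(d)/d^2=1/\zeta(2)+O(1/R)$, the total error is $O(x/R+Rxq^{-1/4})=O(xq^{-1/8})$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Inserting Theorem~\ref{thm:large} and Lemma~\ref{lem:small} into \eqref{eq:sieve} proves \eqref{eq:power}.

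Now let $\alpha$ be irrational. Its convergents $a/q$ are in lowest terms, satisfy $|\alpha-a/q|\le q^{-2}$, and have denominators tending to infinity \cite[Ch.~X]{HW}. Let $x_0(\alpha)$ be the first of these denominators that exceeds $1$. For $x\ge x_0(\alpha)$ we may apply \eqref{eq:power} with $q=q(x)$, and \eqref{eq:log} follows because $q^{-1/24}\ll_A(\log q)^{-A}$. Since $q(x)\to\infty$, the error term is $o(x)$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:weyl}}\label{app:weyl}

Call the sum $S$, and read $\min(x,1/0)$ as $x$. Expanding $|S|^2$ and summing geometric series gives
\[
    |S|^2\le N+2\sum_{u<N}\Bigl|\sum_{m\le N-u}e(2hdu\alpha m)\Bigr|
    \le x+2\sum_{k\le2hx}\min\Bigl(x,\frac1{\|k\alpha\|}\Bigr),
\]
because the integers $k=2hdu$ are distinct and at most $2hx$.

Since $x\ge q$, the range of $k$ is covered by $O(hx/q)$ intervals of length $q/2$. For distinct $k,k'$ in one such interval, \eqref{eq:hyp} gives
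\[
    \|(k-k')\alpha\|\ge\frac1q-\frac{q/2}{q^2}=\frac1{2q}.
\]
Hence, for each $i=0,1,\dots,q$, at most two $k$ in the interval satisfy $i\le2q\|k\alpha\|<i+1$. The interval therefore contributes at most $2x+2\sum_{i=1}^{q}2q/i\ll x\log q$ to the sum over $k$. Altogether $|S|^2\ll(hx/q)\,x\log q$, as required.\qed

\end{document}
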